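\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\dd}{\underline{d}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\title[Pontryagin classes and the alpha invariant]{Pontryagin classes and the alpha invariant of complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baraglia showed that the alpha invariant of a spin complete intersection of complex dimension $n \equiv 1 \pmod 4$ is a function of its total degree and its $(n-1)/2$ Pontryagin classes. We prove that the number of initial Pontryagin classes required is $5n/14 + O(\log n)$, and that it is exactly $(n-1)/4$ if the total degree is odd. The same data determine the spin bordism class, in any simply-connected ambient variety. We also find homotopy equivalent complete intersections with different alpha invariants.
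\end{abstract}

\maketitle

\section{Introduction}

Given a multi-degree $\dd = (d_1, \dots, d_k)$, let $X_n(\dd) \subset \CP^{n+k}$ be a transverse intersection of smooth hypersurfaces of degrees $d_1, \dots, d_k$. Its total degree is $d_{tot} = d_1 \cdots d_k$. If $x$ is the hyperplane class, then $p_i(X_n(\dd))$ is an integer times $x^{2i}$, so the Pontryagin classes amount to a list of $\lfloor n/2 \rfloor$ integers. The Sullivan Conjecture asserts that for $n \ge 3$ these integers, the total degree and the Euler characteristic determine the diffeomorphism type.

When $n \equiv 1 \pmod 4$ and $X_n(\dd)$ is spin, the mod $2$ index of the Dirac operator gives a further invariant $\alpha(X_n(\dd))$. Formulas for it in terms of $\dd$ can be found in \cite{fs,bar,wyw}. The main theorem of Baraglia \cite[Theorem 1.1]{bar} states that for $n \ge 5$ it is determined by $d_{tot}$ and $p_1, \dots, p_{(n-1)/2}$, in agreement with the conjecture. The conjecture itself was proved for $n=4$ by Crowley and Nagy \cite{crna} and in further low dimensions by Shen \cite{shen}. A recent preprint of Hu \cite{hu} gives a proof in all dimensions. Hu shows that the total degree and the full list of Pontryagin classes determine the normal bordism class, and hence the spin bordism class.

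These results leave open how much of the list the alpha invariant depends on. A diffeomorphism classification does not answer this, since the manifolds to be compared are no longer diffeomorphic. Let $J(n)$ be the least $j$ such that $\alpha(X_n(\dd))$ is a function of $d_{tot}, p_1, \dots, p_j$. Baraglia's theorem says that $J(n) \le (n-1)/2$. Our main result determines the growth of $J(n)$.

Throughout the paper
\[
n = 4m+1 \ge 5, \qquad \ell = \log_2(n+1),
\]
and $\nu$ is the $2$-adic valuation. In the positive results we allow complete intersections cut out by sections of $L^{d_1}, \dots, L^{d_k}$, where $L$ is a very ample line bundle on any simply-connected smooth complex projective variety $Y$ of dimension $n+k$. Pontryagin classes are then compared in $H^*(Y;\Q)$, see Section \ref{sec:pont}. The case $Y = \CP^{n+k}$ covers all pairs $X_n(\dd), X_n(\dd')$, since a multi-degree can be lengthened by entries equal to $1$.

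\begin{theorem}\label{thm:main}
We have $|J(n) - 5n/14| \le 2\log_2(n+1)$. More precisely:
\begin{itemize}
\item[(i)] Let $X, X'$ be $n$-dimensional spin complete intersections in $(Y,L)$. Suppose that $\nu(d_{tot}) = \nu(d'_{tot})$ and that $p_i(X) = p_i(X')$ for
\[
i \le \min\{ (n-1)/2, \; 5n/14 + 2\ell \}.
\]
Then $X$ and $X'$ are spin bordant. In particular $\alpha(X) = \alpha(X')$.
\item[(ii)] There are spin complete intersections $X_n(\dd), X_n(\dd')$ with equal total degrees, equal classes $p_i$ for all $i \le 5n/14 - 2\ell$, and different alpha invariants.
\end{itemize}
\end{theorem}

We do not determine the exact value of $J(n)$ inside this logarithmic window. For odd total degree, however, we have an exact answer in every dimension: one needs the Pontryagin classes below the middle dimension. Moreover, knowledge of the homotopy type does not make the last of them redundant.

\begin{theorem}\label{thm:odd}
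For odd total degree the required number of classes is $(n-1)/4$:
\begin{itemize}
\item[(i)] Two $n$-dimensional spin complete intersections in $(Y,L)$ with the same odd total degree and the same $p_i$ for $i \le (n-1)/4$ are spin bordant.
\item[(ii)] There are homotopy equivalent spin complete intersections $X_n(\dd), X_n(\dd')$ with the same odd total degree, the same $p_i$ for $i < (n-1)/4$, and different alpha invariants.
\end{itemize}
\end{theorem}

The bound $5n/14+2\ell$ is smaller than $(n-1)/2$ for $n \ge 97$. In fact Baraglia's bound is attained in only one dimension.

\begin{theorem}\label{thm:top}
We have $J(5) = 2$, and $J(n) < (n-1)/2$ for all $n \ge 9$.
\end{theorem}

The paper is arranged as follows. Section \ref{sec:ci} reduces spin bordism to a congruence between polynomials. Section \ref{sec:pont} interprets Pontryagin classes as moments of a $2$-adic measure. The upper bound in the main theorem is proved in Section \ref{sec:upper}. Section \ref{sec:odd} treats odd total degree and provides the tools for the lower bound, which is proved in Section \ref{sec:lower}. We prove Theorem \ref{thm:top} in Section \ref{sec:top} and construct the homotopy equivalent examples in Section \ref{sec:htpy}.

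\section{Complete intersections and spin bordism}\label{sec:ci}

We write $\F_2$ for the field with two elements and reserve $\Z_2$ for the $2$-adic integers. Let $N_1$ be the number of even entries of $\dd$ and $N_2$ the number of entries divisible by $4$. Primed symbols refer to a second multi-degree $\dd'$ of the same length.

Put $T = t + t^{-1}$ and $y = T^2-4$. For $r \ge 1$ define
\[
f_r = \frac{t^r - t^{-r}}{t - t^{-1}} \in \Z[T], \qquad y_r = t^{2r} + t^{-2r} - 2 = y f_r^2 \in \Z[y].
\]
Then $f_r$ lies in $\Z[y]$ for odd $r$, in $T\Z[y]$ for even $r$, and in $T(T^2-2)\Z[y]$ if $4 \mid r$. Its value at $T=2$ is $r$. Modulo $2$ we have $y \equiv T^2$ and $f_{2r} \equiv T f_r^2$. With a further variable $s$, set
\[
F = \prod_i f_{d_i}, \qquad \Pi = \prod_i (1 + s y_{d_i}).
\]
Note that $T^{\nu(d_{tot})}$ divides $F$ modulo $2$. The manifold $X_n(\dd)$ is spin exactly when $N_1$ is even, and then by \cite[Theorem 5.16]{bar}
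\begin{equation}\label{equ:alpha}
\alpha(X_n(\dd)) = \text{the coefficient of } T^{n+1} \text{ in } F \pmod 2.
\end{equation}

\begin{proposition}\label{prop:bord}
Let $X,X'$ be $n$-dimensional spin complete intersections in $(Y,L)$ with $N_1 \equiv N_1'$ and $d_{tot} \equiv d'_{tot} \pmod 2$. They are spin bordant provided that
\begin{equation}\label{equ:cong}
F \Pi \equiv F' \Pi' \pmod{2, \, T^{n+2}}.
\end{equation}
\end{proposition}
\begin{proof}
Let $x = c_1(L)$ and $V = L^{d_1} \oplus \cdots \oplus L^{d_k}$. By the Lefschetz theorem $X$ is simply-connected, and it is spin exactly when $w_2(Y) = w_2(V)$. By \cite{abp}, a spin bordism class is determined by its Stiefel--Whitney numbers and its $KO$-characteristic numbers.

The class $w(X)$ is the restriction of $w(Y)(1+x)^{N_1-k}$, and $X$ is dual to $d_{tot}x^k$. So the Stiefel--Whitney numbers of $X$ and $X'$ all vanish if the total degrees are even. If the total degrees are odd, these numbers agree because $N_1 = N_1' = 0$.

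For $E \in KO(Y)$ let $\alpha(X;E) \in \F_2$ be the pushforward of $E|_X$ to a point. The $KO$-characteristic numbers are obtained by taking for $E$ the monomials in the $KO$-Pontryagin classes $\pi^i(TY - V)$. With $y = L_{\mathbb{R}} - 2$, these classes are given by
\[
\sum_i \pi^i(TY-V) s^i = \Pi^{-1} \sum_i \pi^i(TY) s^i .
\]

Put $r_0 = 1$ if $N_1$ is even and $r_0 = 2$ otherwise, and order $\dd$ so that $r_0 \mid d_1$. Let $Z \subset Y$ be a complete intersection cut out by a section $\zeta$ of $U = L^{r_0} \oplus L^{\oplus (k-1)}$. It is spin, as $w_2(U) = w_2(V)$. We claim that
\begin{equation}\label{equ:transfer}
\alpha(X;E) = \alpha(Z; (F/f_{r_0}) E).
\end{equation}
Regard $U$ and $V$ as representations of $S^1$, with $L = t^2$. Choose a sum $W$ of copies of $L$ and $L^2$ such that $U \oplus W$ and $V \oplus W$ are spin representations of real dimension divisible by $8$. As in \cite{crna}, consider the proper equivariant map $\phi : U \to V$ given by
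\[
\phi(u_1, \dots, u_k) = (u_1^{d_1/r_0}, u_2^{d_2}, \dots, u_k^{d_k}).
\]
By the equivariant Thom isomorphism \cite{ati}, $\phi \times 1$ pulls back the $KO_{S^1}$-Thom class of $V \oplus W$ to $G$ times that of $U \oplus W$, for some $G \in RO(S^1) = \Z[y]$. Restricting to the origin and complexifying gives $G = \pm F/f_{r_0}$.

Now pass to the associated bundles over $Y$. The total space of $W$ is a spin manifold. The pushforward of $1$ from $Z$ to this manifold is the pullback of the Thom class of $U \oplus W$ by $\zeta \times 1$, and similarly for $X$. Since $\phi \circ \zeta$ is homotopic to the section defining $X$, the pushforward from $X$ is $G$ times the pushforward from $Z$. Multiplying by $E$ and pushing forward to a point proves (\ref{equ:transfer}).

The bundle $L|_Z$ is induced by a map $Z \to \CP^n$ of degree divisible by $r_0$. By \cite{fuj}, $y^{2m+2} = 0$ in $KO(\CP^n)$ and $y^{2m+1} = 0$ in $KO(\CP^{n-1})$. Thus $y^{2m+1}$ comes from $\widetilde{KO}(S^{2n}) \cong \F_2$, and it vanishes on $Z$ if $r_0 = 2$. It follows that for $q \in \Z[y]$ and fixed $E$, the number $\alpha(X;qE)$ depends only on $qF$ modulo $(2,T^{n+2})$.

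Setting $s=0$ in (\ref{equ:cong}) gives $F \equiv F'$, and hence $F(\Pi^{-1} - \Pi'^{-1}) \equiv 0$. So $qF \equiv q'F'$ whenever $q,q'$ are corresponding monomials in the coefficients of $\Pi^{-1}, \Pi'^{-1}$ with respect to $s$. Therefore the $KO$-characteristic numbers agree.
\end{proof}

\section{Pontryagin classes}\label{sec:pont}

By a {\em measure} we mean a finite $\Z_2$-linear combination of point masses $\delta_z$ at squares $z \in \Z_2$. We view it as a linear functional on functions of $z$. The measure of a pair of multi-degrees of equal length is
\[
\mu = \sum_i \delta_{d_i^2} - \sum_i \delta_{d_i'^2}.
\]
The rational Pontryagin class of $X$ is the restriction of $p(Y) \prod_i (1+d_i^2x^2)^{-1}$, and we compare Pontryagin classes by means of these elements of $H^*(Y;\Q)$. Taking logarithms, we see that for $j \le 2m$ the first $j$ Pontryagin classes of $X$ and $X'$ agree if and only if
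\begin{equation}\label{equ:mom}
\mu(z^i) = 0 \quad \text{for } 0 \le i \le j.
\end{equation}

For any measure $\mu$, let $v(\mu) = \min_{i \ge 0} \nu(\mu(z^i))$. This is finite unless $\mu=0$. Let $\mu_{odd}$ and $\mu_{ev}$ be the restrictions of $\mu$ to the units and the non-units. The polynomials $z^{2^N}$ converge to the indicator function of the units, so
\[
v(\mu) = \min \{ v(\mu_{odd}), v(\mu_{ev}) \}.
\]

Let $D_0 = 1 + 8\Z_2$ and $D_1 = 4 + 32\Z_2$. These are the sets of squares of elements of valuation $0$ and $1$. The map $\tau \mapsto 9^\tau$ is a bijection $\Z_2 \to D_0$ satisfying $\nu(9^\tau - 9^{\tau'}) = 3 + \nu(\tau-\tau')$. For $a \ge 0$ put
\[
P_a = \prod_{0 \le i < a} (z - 9^i), \qquad Q_a = \prod_{0 \le i<a} (z - 4 \cdot 9^i), \qquad g(a) = 3a + \nu(a!).
\]
Then $4a - \log_2(a+1) \le g(a) \le 4a$. The idea of testing power sums against polynomials such as $P_a$ comes from \cite[\S 4]{bar}. We shall use three elementary facts.
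\begin{itemize}
\item[(A)] The values of $P_a$ on $D_0$ are divisible by $2^{g(a)}$, and those of $Q_a$ on $D_1$ by $2^{g(a)+2a}$. This follows from the integrality of $\binom{\tau}{a}$.
\item[(B)] By Lagrange interpolation, a polynomial of degree at most $a$ with values in $\Z_2$ at $9^0, \dots, 9^a$ lies in $2^{-g(a)}\Z_2[z]$. For the nodes $4 \cdot 9^0, \dots, 4 \cdot 9^a$ the same holds with $g(a)+2a$ in place of $g(a)$.
\item[(C)] Since $P_a, Q_b$ are monic and coprime modulo $2$, each element of $\Z_2[z]$ can be written as $P_a q + Q_b q'$ with $q,q' \in \Z_2[z]$ and $\deg q < b$.
\end{itemize}

With $z = r^2$, the usual expansion of the Chebyshev polynomials reads
\begin{equation}\label{equ:cheb}
y_r = \sum_{l \ge 1} \frac{2 z(z-1^2)(z-2^2) \cdots (z-(l-1)^2)}{(2l)!} \, y^l .
\end{equation}
The next lemma is a weak form of \cite[Theorem 1.3]{hu}. We include the short proof, which is as in \cite[Lemma 3.4]{hu}.

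\begin{lemma}\label{lem:count}
Assume (\ref{equ:mom}) with $j \ge 1$. Then $C(y) = \sum_i y_{d_i} - \sum_i y_{d_i'}$ lies in $y^{j+1}\Z[y]$ and $C(-4) = 4(N_1-N_1')$. In particular $4^j \mid N_1 - N_1'$. If $N_1 = N_1'$, then $2^{j-1} \mid N_2 - N_2'$.
\end{lemma}
\begin{proof}
The divisibility of $C$ follows from (\ref{equ:cheb}). Substituting $t^2 = -1$ gives the value $C(-4)$. Substituting $t^2 = \sqrt{-1}$ gives $C(-2) = 4(N_2-N_2') - 2(N_1-N_1')$.
\end{proof}

Embed $\Z[T]$ in $\Q[[y]]$ by $T = 2(1+y/4)^{1/2}$, and define
\[
H = \frac{F\Pi / d_{tot}}{F'\Pi'/d'_{tot}} \in 1 + y\Q[s][[y]].
\]

\begin{lemma}\label{lem:H}
For $l \ge 1$, the coefficient of $y^l$ in $\log H$ lies in $2^{v(\mu) - 2l - \nu(l) - 1}\Z_2[s]$. If (\ref{equ:mom}) holds, it vanishes for $l \le j$.
\end{lemma}
\begin{proof}
Since $(f_r/r)^2 = y_r/(zy)$, we have
\[
\log H = \mu\left( \tfrac{1}{2}\log \frac{y_r}{zy} + \log(1+sy_r) \right).
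\]
By (\ref{equ:cheb}) and the inequality $\nu((2l+2)!/2) \le 2l$, both $y_r/(zy)$ and $1+sy_r$ are power series in $y/4$ over $\Z_2[s,z]$ with constant term $1$. Their logarithmic derivatives with respect to $y/4$ are integral, so the $y^l$-coefficients of their logarithms lie in $4^{-l}l^{-1}\Z_2[s,z]$. These coefficients have degree at most $l$ in $z$. Both claims follow.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

By Lemma \ref{lem:H} we need to show that $v(\mu)$ is large. Suppose that $N_1 = N_1'$. Discarding the odd entries of $\dd,\dd'$ and halving the even ones gives a new pair of lists of equal length, whose measure we call $\mu^+$. Thus $\mu_{ev}(z^i) = 4^i \mu^+(z^i)$.

Suppose that $\mu \neq 0$ and write $v = v(\mu)$. Let $\iota(\mu)$ be the least $i$ such that $\nu(\mu(z^i)) = v$. Define
\[
a(\mu) = \max\{ i : \nu(\mu_{odd}((z-1)^i)) = v \}, \qquad b(\mu) = \max \{ i : \nu(\mu_{ev}(z^i)) = v \},
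\]
where the maximum of the empty set is $-1$. Both sets are finite, because the valuations in question tend to infinity with $i$.

\begin{lemma}\label{lem:ab}
With $a = a(\mu)$ and $b = b(\mu)$, we have:
\begin{itemize}
\item[(i)] $\iota(\mu) \le a+b+1$.
\item[(ii)] If $a \ge 0$, then $v \ge g(a)$.
\item[(iii)] If $b \ge 0$, then $\mu^+ \neq 0$, $v \ge 2b + v(\mu^+)$ and $\iota(\mu^+) \ge b$.
\item[(iv)] If $b \ge 0$, then $b \le N_1 + \frac{1}{2}\log_2 N_1$.
\end{itemize}
\end{lemma}
\begin{proof}
The reduction of $2^{-v}\mu$ is a non-zero functional on $\F_2[z]$ which kills all multiples of $(z-1)^{a+1}z^{b+1}$. This gives (i). Since $P_a \equiv (z-1)^a \pmod 2$, we have $\nu(\mu_{odd}(P_a)) = v$, and (ii) follows from (A).

For (iii), note that $\nu(\mu^+(z^b)) = v-2b$, whereas $\nu(\mu^+(z^i)) \ge v - 2i > v-2b$ for $i<b$.

For (iv), write $v^+ = v(\mu^+)$. Let $p(\xi) = \prod (1 - (d_i/2)^2 \xi)$, the product being over the even entries of $\dd$, and define $q(\xi)$ in the same way from $\dd'$. Both polynomials have degree $N_1$, and $\log(p/q) = -\sum_{i \ge 1} \mu^+(z^i)\xi^i/i$. Suppose that $\nu(\mu^+(z^i)) > v^+ + \log_2 N_1$ for all $1 \le i \le N_1$. Then $\log(p/q)$ is divisible by $2^{v^++1}$ through degree $N_1$, and exponentiating gives $p \equiv q \pmod{2^{v^++1}}$. By Newton's identities every $\mu^+(z^i)$ is then divisible by $2^{v^++1}$, a contradiction. So for some $i \le N_1$ we have
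\[
2b + v^+ \le v \le \nu(\mu_{ev}(z^i)) \le 2N_1 + v^+ + \log_2 N_1. \qedhere
\]
\end{proof}

\begin{proposition}\label{prop:v}
Suppose that $N_1 = N_1' \le n+1$, that $N_2 = N_2'$, and that (\ref{equ:mom}) holds with $j \ge 5n/14 + 2\ell - 1$. Then
\[
v(\mu) + N_1 + 2N_2 \ge n + 2 + \ell.
\]
\end{proposition}
\begin{proof}
Suppose not. Then $\mu \ne 0$ and $v = v(\mu) < 3n$. Let $a = a(\mu)$ and $b = b(\mu)$. Lemma \ref{lem:ab} gives $a<n$, and then
\[
j \le a+b, \qquad 4a \le v + \ell, \qquad b \le N_1 + \ell/2.
\]
If $b \ge 0$, the lemma also applies to $\mu^+$, because $N_2 = N_2'$. Writing $a^+ = a(\mu^+)$ and $b^+ = b(\mu^+)$, we obtain
\[
b \le a^+ + b^+ + 1, \qquad 4a^+ \le v - 2b + \ell, \qquad b^+ \le N_2 + \ell/2.
\]
Hence $6b \le v + 4N_2 + 3\ell + 4$, and this is also true if $b=-1$. Therefore
\begin{align*}
14j &\le 14a + 9b + 5b \\
&\le \tfrac{7}{2}(v+\ell) + \tfrac{3}{2}(v + 4N_2 + 3\ell+4) + 5(N_1 + \ell/2) \\
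&\le 5(v + N_1 + 2N_2) + \tfrac{21}{2}\ell + 6 \; < \; 5n + \tfrac{31}{2}\ell + 16.
\end{align*}
As $\ell > 5/2$, this contradicts $14 j \ge 5n + 28\ell - 14$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
Equation (\ref{equ:mom}) holds with $j = \min\{2m, \lfloor 5n/14+2\ell \rfloor\} \ge 2$. By Lemma \ref{lem:count} and Proposition \ref{prop:bord}, it is enough to prove (\ref{equ:cong}). Both sides vanish if $\nu(d_{tot}) \ge n+2$, so we may assume that $N_1, N_1' \le n+1$. Note that $\epsilon = d_{tot}/d'_{tot}$ is a $2$-adic unit.

Suppose first that $j<2m$. Then $2^{j-1} > n+1$, so $N_1 = N_1'$ and $N_2 = N_2'$ by Lemma \ref{lem:count}. Put $\Delta = T^{N_1}(T^2-2)^{N_2}$ and $w = N_1+2N_2$, so that $\Delta \equiv T^w \pmod 2$. We can write $F\Pi = \Delta G$ and $F'\Pi' = \Delta G'$ with $G,G' \in \Z[s,y]$, and then $G = \epsilon G' H$. If $l \ge 1$ and $2l + w \le n+1$, then $\nu(l) \le \ell-1$, and Proposition \ref{prop:v} gives
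\[
v(\mu) - 2l - \nu(l) - 1 \ge 1.
\]
By Lemma \ref{lem:H} the coefficients of $\log H$ in this range lie in $2\Z_2[s]$. So do those of $H-1$, since $2^i/i! \in 2\Z_2$ for $i \ge 1$. Thus the $y^l$-coefficients of $G$ and $G'$ agree modulo $2$ whenever $2l+w \le n+1$, which proves (\ref{equ:cong}).

Now suppose that $j = 2m$. Here we follow \cite[\S 4]{bar} in isolating the one undetermined power sum. The coefficient of $y^{2m+1}$ in $C(y)$ is the integer $c = 2\mu(z^{2m+1})/(n+1)!$. Put $t = e^{\xi/2}$, so that $y = \xi^2 + \cdots$. The expansion
\[
\log \frac{\sinh (r\xi/2)}{r\xi/2} = \sum_{i \ge 1} \frac{B_{2i}}{2i \, (2i)!} (r\xi)^{2i}
\]
in terms of Bernoulli numbers shows that
\[
H = 1 + c\left( \frac{B_{n+1}}{2(n+1)} + s \right) y^{2m+1} + \cdots.
\]
By the von Staudt--Clausen theorem $B_{n+1}/(2(n+1))$ has valuation $-3$.

If $N_1$ is odd, write $F\Pi = TG$ and $F'\Pi' = TG'$ with $G,G' \in \Z[s,y]$. Then $G \equiv \epsilon G'$ modulo $y^{2m+1}$, which gives (\ref{equ:cong}). If $N_1$ is even, then $F\Pi = \epsilon F'\Pi' H$ with $F\Pi, F'\Pi' \in \Z[s,y]$, and (\ref{equ:cong}) follows if $16 \mid c \, d_{tot}$. This is clear when $\nu(d_{tot}) \ge 4$. If $1 \le \nu(d_{tot}) \le 3$, then $N_1 = N_1' = 2$. So $4 \mid d_{tot}$, and $C(-4) = 0$ forces $4 \mid c$. If $d_{tot}$ is odd, then $\mu(z^{2m+1}) = \mu(P_{2m+1})$ and (A) gives
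\[
\nu(c) \ge 1 + g(2m+1) - \nu((4m+2)!) = 4m+3 > 4. \qedhere
\]
\end{proof}

\section{The case of odd total degree}\label{sec:odd}

We use a module structure familiar from the Iwasawa theory of cyclotomic units (compare \cite{was}). The underlying Adams operation is also used for odd total degree in \cite[\S 4]{shen}.

Let $\U_i$ be the multiplicative group $1 + y^i \F_2[s][[y]]$. By the {\em level} of $u \in \U_1$ we mean the order of vanishing of $u-1$ in $y$. The substitution $t \mapsto t^3$ induces the automorphism $\psi$ with $\psi(y) = y+y^3$ and $\psi(s) = s$. Define $S \cdot u = \psi(u)/u$. Since $\psi(y^i) - y^i = i y^{i+2} + \cdots$, the operator $S$ raises the level by at least $2$, and by exactly $2$ if the level is odd. Squaring doubles the level. Hence $\U_1$ is a $\Z_2[[S]]$-module, with $\Z_2$ acting by powers.

\begin{lemma}\label{lem:mod}
We have:
\begin{itemize}
\item[(i)] $(8,S)^l \cdot \U_1 \subseteq \U_{2l+1}$.
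\item[(ii)] If $A = \sum_i A_i S^i \neq 0$, then $A \cdot f_3$ has level $\min_i 2^{\nu(A_i)}(2i+1)$.
\item[(iii)] If $r$ is odd and $r^2 = 9^\tau$, then in $\U_1$
\[
f_r = \frac{(1+S)^\tau - 1}{S} \cdot f_3, \qquad 1+sy_r = (1+S)^\tau \cdot (1+sy).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Both $8$ and $S$ raise the level by at least $2$, which gives (i). Since $f_3 \equiv 1+y$, the element $A_iS^i \cdot f_3$ has level $2^{\nu(A_i)}(2i+1)$ if $A_i \ne 0$. These numbers are distinct, which gives (ii). For $r$ a power of $3$, (iii) follows from $f_{3r} = f_3 \psi(f_r)$ and $y_{3r} = \psi(y_r)$. The general case follows by continuity. Indeed the coefficients of $y_r$ are continuous in $r^2$ by (\ref{equ:cheb}), and $y_r = yf_r^2$ determines $f_r$ modulo $2$.
\end{proof}

To a measure $\lambda = \sum_\tau \lambda_\tau \delta_{9^\tau}$ on $D_0$ we attach the series $M(S) = \sum_\tau \lambda_\tau (1+S)^\tau$. Then $\lambda(z^i) = M(9^i-1)$, and $\lambda(\log z)$ is $\log 9$ times the coefficient of $S$ in $M$.

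Suppose that $N_1 = N_1'$ and $N_2 = N_2' = 0$. Let $M_0$ and $M_1$ be the series of $\mu_{odd}$ and $\mu^+$. Both vanish at $S=0$. Lemma \ref{lem:mod} (iii) and the congruence $f_{2r} \equiv Tf_r^2$ show that, modulo $2$,
\begin{equation}\label{equ:ratio}
F' \in T^{N_1} \U_1, \qquad F/F' = \frac{M_0 + 2M_1}{S} \cdot f_3.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:odd} (i)]
Here $M_1 = 0$. The series $M_0$ vanishes at $9^i-1$ for $1 \le i \le m$. It has a double zero at $0$, because the total degrees agree. Dividing by the corresponding linear factors shows that $M_0/S \in (8,S)^{m+1}$. So $F/F'$ and $\Pi/\Pi' = M_0 \cdot (1+sy)$ both lie in $\U_{2m+3}$, and Proposition \ref{prop:bord} applies.
\end{proof}

A {\em virtual multi-degree} is a finite sum $\eta = \sum_{r \ge 1} \eta_r [r]$ with $\eta_r \in \Z$. Its power sums are $\sigma_i(\eta) = \sum_r \eta_r r^i$ and its total degree is $\prod_r r^{\eta_r}$. If $\sigma_0(\eta) = 0$, then $\eta = \dd - \dd'$ for multi-degrees of equal length.

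A polynomial $p(\gamma) = \sum_i c_i \gamma^i \in \Z[\gamma]$ and an odd integer $q>1$ determine the virtual multi-degree $p[q] = \sum_i c_i [q^i]$. It satisfies $\sigma_i(p[q]) = p(q^i)$, and it has total degree $1$ if $(\gamma-1)^2$ divides $p$. Define
\[
\eta(q) = p[q], \quad \text{where } \; p(\gamma) = (\gamma-1)^2 \prod_{i=1}^{m-1} (\gamma - q^{2i}).
\]

\begin{proposition}\label{prop:oddex}
Let $\dd,\dd'$ have odd entries, with $\dd - \dd' = \eta(q)$. Then $X_n(\dd)$ and $X_n(\dd')$ have the same total degree and the same $p_1, \dots, p_{m-1}$, and $F/F' \in \U_{2m+1}$. If $q \equiv 5 \pmod 8$, then $F/F'$ has level exactly $2m+1$ and the alpha invariants differ.
\end{proposition}
\begin{proof}
The statements about total degrees and Pontryagin classes hold by construction. If $q^2 = 9^\tau$, then $M_0 = p((1+S)^\tau)$, so $M_0/S \in (8,S)^m$. If $q \equiv 5 \pmod 8$, then $\tau$ is odd, and so is the coefficient of $S^m$ in $M_0/S$. Lemma \ref{lem:mod} now gives the statements about levels. When the level is $2m+1$ we have $F - F' \equiv T^{n+1} + \cdots$, and we apply (\ref{equ:alpha}).
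\end{proof}

\section{Proof of the lower bound}\label{sec:lower}

In this section we prove Theorem \ref{thm:main} (ii). Let $j = \lfloor 5n/14 - 2\ell \rfloor$. If $j<m$, Proposition \ref{prop:oddex} supplies the examples. So we assume $j \ge m$. This implies $m \ge 14\ell/3 - 5/6 \ge 4\ell$, and hence $\ell > 5$. Set
\[
b = \left\lfloor \frac{2j}{5} - \frac{\ell}{2} \right\rfloor, \qquad a = j+2-b, \qquad c = \left\lceil \frac{3j}{5} - \frac{\ell}{10} \right\rceil,
\]
and let $e$ be the least even integer greater than $2j/5 + \ell/2 + 1$. Then $b \ge 1$, $1 \le c \le \min\{a,j\}$ and $e \le 2j/5+\ell/2+3 \le (n+1)/2$. In particular $\kappa = \lceil \log_2 e \rceil$ is at most $\ell$. We also have
\begin{equation}\label{equ:budget}
e + 4a - 2 \le 14j/5 + 5\ell/2 + 13 \le n+1.
\end{equation}

Our examples will have $e$ even entries. We first solve the moment equations with arbitrary $2$-adic weights. We then replace the even part of the solution by a difference of two lists of length $e$, and finally we pass to integers.

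Let $\E$ be the $\Q_2$-vector space of functions on $D_0 \cup D_1$ spanned by $1, z, \dots, z^j$ and $\log z$, where $\log 4 = 0$. Let $\E_0 \subset \E$ consist of the functions vanishing at $9^0, \dots, 9^{c-1}$.

\begin{lemma}\label{lem:linear}
There is a measure $\lambda$ supported on $\{9^0, \dots, 9^a\} \cup \{4 \cdot 9^0, \dots, 4 \cdot 9^b\}$ such that $\lambda$ annihilates $\E$, $\lambda_{ev}(1) = 0$, $v(\lambda) \ge 4(j-b) - \ell$, and $\lambda_{odd}$ is not divisible by $2$.
\end{lemma}
\begin{proof}
The first two requirements are $j+3$ linear conditions on $j+4$ weights. Take a solution over $\Z_2$ which is not divisible by $2$. The monic polynomial $P_{j-b}Q_{b+1}$ has degree $j+1$ and vanishes on the support of $\lambda_{ev}$. Division by this polynomial and (A) give $v(\lambda) \ge g(j-b) \ge 4(j-b)-\ell$. This exceeds $6b$, which is at least $g(b)+2b$. By (B) all weights of $\lambda_{ev}$ are even, so some weight of $\lambda_{odd}$ is odd.
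\end{proof}

On $D_1$ we use the coordinate $u$ with $z = 4+32u$. For $h \in \E_0$, the function $\tilde h(u) = h(4+32u)$ is a polynomial of degree at most $j$ plus a multiple of $\log(1+8u)$. In the next two lemmas $|\cdot|$ is the $2$-adic absolute value, a prime on a function denotes its derivative, and $|\cdot|_G$ is the largest absolute value of a coefficient of a power series in $u$. Put
\[
\| h \| = \max_{0 \le i < e} | \tilde h'(i) |.
\]
The proof of the following lemma begins with a form of the $p$-adic Rolle theorem. We refer to \cite{rob} for the standard $p$-adic analysis involved.

\begin{lemma}\label{lem:rolle}
For $h \in \E_0$ we have $|\tilde h'|_G \le 2^{e-1}\|h\|$, so $\|\cdot\|$ is a norm on $\E_0$. Moreover $|\tilde h'(u)| \le \|h\|$ for every $u \in \mathbb{C}_2$ at distance at most $2^{-\kappa}$ from an integer.
\end{lemma}
\begin{proof}
Let $h \neq 0$. Then $p(z) = zh'(z)$ is a non-zero polynomial of degree at most $j$, and we scale $h$ so that $p$ is primitive in $\Z_2[z]$. On $D_0$ write $h = \sum_l h_l (z-1)^l$, and let $K$ be the largest index maximising $8^{-l}|h_l|$. By Strassmann's theorem $h$ has at most $K$ zeros in $D_0$, so $K \ge c$. For $l < K - \log_8 K$ we have
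\[
|l h_l| \le 8^{l-K}|h_K| < |Kh_K| \le 1,
\]
where the last inequality holds because $h' = p/z \in \Z_2[[z-1]]$. Thus $p$ modulo $2$ vanishes at $1$ to order at least $K - \log_8 K - 1 \ge c - \log_8 c - 1$. So $p$ has at least that many roots in $\mathbb{C}_2$ with $|z-1|<1$. The number of its remaining roots is at most
\[
j - c + 1 + \log_8 c \le 2j/5 + \ell/10 + 1 + \ell/3 < e.
\]
Hence $\tilde h' = 8p(4+32u)/(1+8u)$ has fewer than $e$ zeros in $|u| \le 1$, counted with multiplicity. Equivalently, after scaling to be primitive, it reduces modulo $2$ to a polynomial of degree less than $e$.

Write $\tilde h' = \sum_l \beta_l (u)_l$, where $(u)_l = u(u-1) \cdots (u-l+1)$. By what we have just shown, $\max_l |\beta_l| = |\tilde h'|_G$ is attained at some $l<e$. The values $\tilde h'(i) = \sum_{l \le i} \binom{i}{l} l! \beta_l$ are related to the numbers $l!\beta_l$ by a unitriangular integer matrix. Therefore
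\[
\|h\| = \max_{l<e} |l! \beta_l| \ge |(e-1)!| \, |\tilde h'|_G,
\]
which gives the first claim. Now let $u$ be within $2^{-\kappa}$ of an integer. For $1 \le i \le \kappa$, at least $\lfloor l/2^i \rfloor$ factors of $(u)_l$ have valuation at least $i$. Hence $|(u)_l| \le |l!|$ for $l<e$, and $|(u)_l| \le |(e-1)!|$ for $l \ge e$. The second claim follows.
\end{proof}

\begin{lemma}\label{lem:points}
There exist $\varepsilon_0, \dots, \varepsilon_{e-1} \in \Z_2$ such that the measure
\[
\rho = \sum_{i=0}^{e-1} \left( \delta_{4+32(i+\varepsilon_i)} - \delta_{4+32i} \right)
\]
agrees with $\lambda_{ev}$ on $\E_0$.
\end{lemma}
\begin{proof}
We first estimate $\lambda_{ev}$ in the dual norm on $\E_0^*$. On the support of $\lambda_{ev}$, each power $u^l$ agrees with an element of $\Z_2[u]$ of degree at most $b$, which lies in $2^{-5b}\Z_2[z]$. So $|\lambda_{ev}(u^l)| \le 2^{5b - v(\lambda)}$.

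For $l \ge 1$, the coefficient of $u^l$ in $\tilde h$ has absolute value at most $(j+1)|\tilde h'|_G$. This is clear for $l \le j+1$. For larger $l$ only the logarithm contributes, and comparison with the coefficient of $u^j$ in $\tilde h'$ gives the bound $l \, 8^{j+1-l}|\tilde h'|_G \le (j+1)|\tilde h'|_G$. Since $\lambda_{ev}(1) = 0$, Lemmas \ref{lem:linear} and \ref{lem:rolle} yield
\[
|\lambda_{ev}(h)| \le 2^{9b - 4j + 2\ell + e - 1}\|h\| \le 2^{2-2\ell}\|h\| \le 2^{-\kappa-2}\|h\|.
\]

For $\varepsilon \in (2^{\kappa+2}\Z_2)^e$, define $\Psi(\varepsilon), \Lambda(\varepsilon) \in \E_0^*$ by
\[
\Psi(\varepsilon)(h) = \sum_i \big( \tilde h(i+\varepsilon_i) - \tilde h(i) \big), \qquad \Lambda(\varepsilon)(h) = \sum_i \varepsilon_i \tilde h'(i).
\]
The linear map $\Lambda$ is dual to the isometric embedding $\E_0 \to \Q_2^e$, $h \mapsto (\tilde h'(i))_i$. The unit ball of $\E_0$ is a direct summand of $\Z_2^e$, so $\Lambda$ has a linear right inverse $R : \E_0^* \to \Q_2^e$ of norm at most $1$.

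By Lemma \ref{lem:rolle} and the Cauchy estimates, the $l$-th Taylor coefficient of $\tilde h'$ at $i$ has absolute value at most $2^{\kappa l}\|h\|$. So $\Psi - \Lambda$ has Lipschitz constant at most $\max_{l \ge 1} (l+1)4^{-l} = 1/2$. Consequently $\varepsilon \mapsto R(\lambda_{ev} - (\Psi-\Lambda)(\varepsilon))$ is a contraction of $(2^{\kappa+2}\Z_2)^e$. Its fixed point satisfies $\Psi(\varepsilon) = \lambda_{ev}$.
\end{proof}

\begin{lemma}\label{lem:2adic}
There is a measure $\omega$ on $\{9^0, \dots, 9^a\}$, not divisible by $2$, such that $\omega + \rho$ annihilates $\E$.
\end{lemma}
\begin{proof}
The measure $\rho - \lambda_{ev}$ is supported on $D_1$ and kills $P_c q$ whenever $\deg q \le j-c$. By (C) and (A),
\[
v(\rho - \lambda_{ev}) \ge g(j-c+1) + 2(j-c+1) \ge 6(j-c+1) - \ell > 4(c-1) \ge g(c-1).
\]
Let $\rho_0$ be the $\Q_2$-combination of point masses at $9^0, \dots, 9^{c-1}$ which agrees with $\rho - \lambda_{ev}$ on polynomials of degree less than $c$. By (B) its weights lie in $2\Z_2$. These polynomials and $\E_0$ span $\E$, so $\rho - \lambda_{ev} - \rho_0$ annihilates $\E$. We may therefore take $\omega = \lambda_{odd} - \rho_0$.
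\end{proof}

\begin{lemma}\label{lem:integer}
There are multi-degrees $\dd,\dd'$ of equal length and equal total degree which satisfy (\ref{equ:mom}), with $N_1 = N_1' = e$, $N_2 = N_2' = 0$ and $M_0 \not\equiv 0 \pmod{2, S^{a+1}}$.
\end{lemma}
\begin{proof}
Let $\mathcal{K}$ be the group of virtual multi-degrees with odd entries, $\sigma_0 = 0$ and total degree $1$. Let $\mathcal{L} \subseteq \Z^j$ be its image under $\sigma = (\sigma_2, \sigma_4, \dots, \sigma_{2j})$. The elements $p[3]$ with $p = \gamma^l(\gamma-1)^2$, $0 \le l<j$, have independent images by the Vandermonde determinant. So $\mathcal{L}$ has finite index.

Let $q$ be an odd prime and $r \ge 1$. If $\tilde r$ is odd, positive and congruent to $r$ modulo $q^N$, then $[\tilde r] - [1] - [q^N \tilde r] + [q^N]$ lies in $\mathcal{K}$, and its image is congruent to $\sigma([r]-[1])$ modulo $q^N$. Letting $N$ grow, we find that $\sigma(\eta) \in \mathcal{L} \otimes \Z_q$ for every virtual multi-degree $\eta$ with $\sigma_0(\eta) = 0$.

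Now approximate the $2e$ points defining $\rho$ by squares of positive integers congruent to $2$ modulo $4$. Approximate the weights of $\omega$ by integers with sum zero, and use these as multiplicities of $[3^0], \dots, [3^a]$. This gives a virtual multi-degree $\eta$ with $\sigma_0(\eta)=0$ and total degree $r/r'$, where $r,r'$ are odd and positive. By Lemma \ref{lem:2adic}, $\sigma(\eta)$ and $\log(r^2/r'^2)$ can be made as small as we like $2$-adically. Then $r^2-r'^2$ is small too. After adding $[r']-[r]$ to $\eta$ we may thus assume that the total degree is $1$, that $\sigma(\eta) \in 2\mathcal{L} \otimes \Z_2$, and that $M_0$ agrees modulo $(2,S^{a+1})$ with the series of $\omega$. The latter is a polynomial of degree at most $a$ which is non-zero modulo $2$.

We now have $\sigma(\eta) \in 2\mathcal{L}$, since this holds at every prime. Subtracting an element of $2\mathcal{K}$ makes $\sigma(\eta) = 0$ and does not change $M_0$ modulo $2$. Take for $\dd$ and $\dd'$ the two lists of $e$ even integers, together with the positive and negative odd parts of $\eta$ respectively.
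\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Take $\dd,\dd'$ as in Lemma \ref{lem:integer}. Both complete intersections are spin, as $e$ is even. By (\ref{equ:ratio}) and Lemma \ref{lem:mod} (ii), the level of $F/F'$ is at most $2a-1$. So by (\ref{equ:budget}), the element $F - F'$ of $\F_2[y]$ vanishes at $y=0$ to order at most $e/2 + 2a-1 \le 2m+1$. Hence some multiple of $F-F'$ has a non-zero coefficient of $y^{2m+1} = T^{n+1}$. The powers of $f_3 \equiv 1+y$ span $\F_2[y]$, so this multiple can be taken to be $f_3^N(F-F')$ for some $N \ge 0$.

Append $N$ entries equal to $3$ to both multi-degrees. The total degrees and the first $j$ Pontryagin classes still agree, and by (\ref{equ:alpha}) the alpha invariants now differ.
\end{proof}

\section{The top Pontryagin class}\label{sec:top}

\begin{proof}[Proof of Theorem \ref{thm:top}]
For $n=5$, consider
\[
X_5(2,2,2,2,2,2,7,35) \quad \text{and} \quad X_5(5,7,14,32).
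\]
Both are spin of total degree $15680$. Both have $\sum_i (d_i^2-1) = 1290$, so they have the same $p_1$. Modulo $2$, the polynomial $F$ vanishes to order $6$ in $T$ for the first and to order $32$ for the second. The alpha invariants are thus $1$ and $0$, so $J(5) = 2$.

Now let $m \ge 2$. Suppose that $N_1,N_1'$ are even, that $d_{tot} = d'_{tot}$ and that (\ref{equ:mom}) holds with $j = 2m-1$. We show that $F \equiv F' \pmod{2,T^{n+2}}$. As before we may assume $\nu(d_{tot}) \le n+1$, and then $N_1 = N_1'$ by Lemma \ref{lem:count}. If $N_1 = 2$, the same lemma gives $N_2 = N_2'$. The case $N_1 = 0$ was dealt with in the proof of Theorem \ref{thm:odd} (i).

If $N_1 \ge 4$ let $\Delta = T^4$, and if $N_1 = 2$, $N_2 > 0$ let $\Delta = T^2(T^2-2)$. In both cases $F, F' \in \Delta \Z[y]$. By Lemma \ref{lem:H} we have $H \equiv 1$ modulo $y^{2m}$. So $F-F'$ is divisible by $\Delta y^{2m}$, which is $T^{n+3}$ modulo $2$.

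There remains the case $N_1 = 2$, $N_2 = 0$. Put $A = M_0/S$, $B = M_1/S$ and $\xi_i = 9^i-1$. Then
\[
A(\xi_i) + 4^i B(\xi_i) = 0 \quad \text{for } 0 \le i < 2m,
\]
where the equation for $i=0$ comes from the total degrees. Truncating $A$ and $B$ shows that the functionals $z^i \mapsto A(\xi_i)$ and $z^i \mapsto 4^iB(\xi_i)$ are limits of measures on $D_0$ and $D_1$ respectively. By (C), for $i<2m$ we can write $z^i = P_m q + Q_m q'$ with $\deg q, \deg q' < m$. So (A) shows that $2^{g(m)}$ divides $A(\xi_i)$ and $4^iB(\xi_i)$.

If a series in $\Z_2[[S]]$ has values divisible by $2^{g(l)}$ at $\xi_0, \dots, \xi_{l-1}$, then it lies in $(8,S)^l$. Indeed, for $i<l$ the coefficient of $(S-\xi_0) \cdots (S-\xi_{i-1})$ in its Newton expansion has valuation at least $g(l) - g(i) \ge 3(l-i)$, by (B). We apply this to $A$ with $l=m$. We also apply it to $B$ with $l = \lceil m/2 \rceil$, for which $g(m) - 2(l-1) \ge g(l)$. By Lemma \ref{lem:mod} (i), $A \cdot f_3 \in \U_{2m+1}$ and $2B \cdot f_3 \in \U_{2m+2}$. Equation (\ref{equ:ratio}) now shows that $F-F'$ is divisible by $T^2y^{2m+1} \equiv T^{n+3}$ modulo $2$.
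\end{proof}

\section{Homotopy equivalent complete intersections}\label{sec:htpy}

Libgober and Wood \cite{lw} proved the following. If $n$ is odd and $X_n(\dd)$, $X_n(\dd')$ have the same Euler characteristic and the same total degree, and this degree has no prime factor less than $(n+3)/2$, then the two manifolds are homotopy equivalent. We modify the examples of Proposition \ref{prop:oddex} so that this result applies.

\begin{proof}[Proof of Theorem \ref{thm:odd} (ii)]
Write $[x^n]$ for the coefficient of $x^n$. For a virtual multi-degree $\eta$ with $\sigma_0(\eta) = 0$, put
\[
c_\eta = \prod_r (1+rx)^{-\eta_r} = \exp \sum_{i \ge 1} (-1)^i \frac{\sigma_i(\eta)}{i} x^i \in \Z[x]/(x^{n+1}).
\]
If $\eta = \dd-\dd'$, the total Chern classes satisfy $c(X) = c(X')c_\eta$. Also $\chi(X) = d_{tot} [x^n] c(X)$.

Choose primes $q_1 \equiv 5 \pmod 8$ and $q_2 \equiv 3 \pmod 4$, both greater than $n$. For $l \ge 0$ let
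\[
\theta_l = p[q_1], \quad \text{where } \; p(\gamma) = \gamma^l (\gamma-1)^2 \prod_{i=1}^{n-1}(\gamma - q_1^i).
\]
Then $\theta_l$ has total degree $1$ and $\sigma_i(\theta_l) = 0$ for $i<n$. Hence $c_{\theta_l} = 1 - Nq_1^{ln}x^n$ for a positive integer $N$ independent of $l$.

For $\eta = u_1\eta(q_1) + u_2\eta(q_2)$, consider the integer-valued polynomial
\[
\varphi(u_1,u_2) = [x^n] \, (1+x)^{n+1}(c_\eta - 1).
\]
The product formula for $\sigma_i(\eta(q))$ shows that $\sigma_i(\eta(q_1))/i$ has valuation at least $2m+2$. It also shows that $\sigma_i(\eta(q_2))/i$ has valuation $m+1$ for odd $i$ and at least $m+2$ for even $i$. Thus $2^{-m-1}\varphi$ lies in $\Z_2[u_1,u_2]$ and is congruent modulo $2$ to
\[
u_2 \sum_{1 \le i \le n, \; i \text{ odd}} \binom{n+1}{n-i} = (2^n-1)u_2.
\]
By Hensel's lemma $\varphi(1,\cdot)$ has a root in $2\Z_2$. At the odd primes dividing $N$ we use the zero $(0,0)$ of $\varphi$. The Chinese remainder theorem then gives an odd integer $u_1$ and an even integer $u_2$ with $N \mid \varphi(u_1,u_2)$. Fix the corresponding $\eta$.

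Write $|\eta| = \sum_r |\eta_r| [r]$, with the ordinary absolute value. For a large integer $K$ put
\[
\dd' = N \, n! \, q_1^n \Big( |\eta| + \sum_{l=0}^K |\theta_l| \Big), \qquad X' = X_n(\dd').
\]
All multiplicities are divisible by $N \, n!$, so $c(X') \equiv (1+x)^{n+1} \pmod N$. Therefore $[x^n] \, c(X')(c_\eta - 1) = NE$ for an integer $E$. The sum of the entries of $\dd'$ is $O(q_1^K)$ and $c_\eta - 1$ has no constant term, so $|E| = O(q_1^{K(n-1)})$. For large $K$ we can thus write $E = \sum_{l=0}^K e_l q_1^{ln}$ with integers $|e_l| < q_1^n$. Then
\[
\dd = \dd' + \eta + \sum_l e_l \theta_l
\]
has non-negative multiplicities, and $X = X_n(\dd)$ satisfies $c(X) = c(X')c_\eta(1 - NEx^n)$.

It follows that $X$ and $X'$ have the same Euler characteristic, the same odd total degree and the same $p_1, \dots, p_{m-1}$. The prime factors of the total degree are among $q_1,q_2$, so $X$ and $X'$ are homotopy equivalent by \cite{lw}.

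Finally, $F/F'$ is multiplicative in $\dd - \dd'$. By Proposition \ref{prop:oddex}, the term $u_1\eta(q_1)$ contributes a factor of level exactly $2m+1$, and $u_2\eta(q_2)$ contributes a factor in $\U_{4m+2}$. Each $\theta_l$ contributes a factor in $\U_{2m+3}$, by the proof of Theorem \ref{thm:odd} (i). So $F/F'$ has level $2m+1$, and $\alpha(X) \neq \alpha(X')$ by (\ref{equ:alpha}).
\end{proof}

\end{document}
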